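\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\tr}[1]{\,{}^t\!#1}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\hn}{\mathfrak h_n}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Eigenlattices and real abelian varieties]{Eigenlattices and the moduli of real abelian varieties with level structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goresky and Tai proved that real principally polarized abelian varieties with level $4m$ structure are classified by the real points of a quasi-projective variety over $\QQ$, and that these points form finitely many copies of one locally symmetric space for $\GL(n,\RR)$. A short proof is given, in which the Comessatti--Silhol normal form and the Galois cohomology of Lie groups are replaced by the splitting of a lattice under an involution.
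\end{abstract}
\maketitle

\section{Introduction}

Let $\hn$ be the Siegel space of degree $n$, fix a level $N=4m$ with $m\ge1$, and let $\Gamma(N)\subset\Sp(2n,\ZZ)$ and $\Gamma_\ell(N)\subset\GL(n,\ZZ)$ be the principal congruence subgroups. The reflection $Z\mapsto-\overline Z$ descends to $X=\Gamma(N)\backslash\hn$. Call its fixed locus $X_\RR$. The main theorem of Goresky and Tai \cite{GT} (Theorems 4.4, 6.6 and 8.1 of the arXiv version) makes three assertions: (a) the space $X_\RR$ is a finite disjoint union, indexed by $H^1(\CC/\RR,\Gamma(N))$, of copies of $\Gamma_\ell(N)\backslash C_n$, where $C_n$ is the cone of positive definite symmetric matrices; (b) its points classify real principally polarized abelian varieties with level $N$ structure; and (c) it is the real locus of a quasi-projective model of $X$ over $\QQ$.

The difficulty lies in showing that every cocycle in $\Gamma(N)$ is the coboundary of an \emph{integral} symplectic matrix. In \cite{GT} the cocycle is first split over $\RR$, by computing the Galois cohomology of $\mathbf U(n)$ and $\Sp(2n,\RR)$. This is used to find a real point with stabilizer $\pm I$, to which the normal form of Comessatti \cite{Co} and Silhol \cite{Si} is applied. The normal form is needed again for (b). A later ad\`elic treatment \cite[\S2]{GT2} derives the decomposition from vanishing results for the cohomology of rational, unitary and ad\`elic groups, and refers to \cite{GT} for (b).

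In this paper the integral matrix is written down directly. A cocycle is the same thing as an anti-symplectic involution $\sigma$ of $\ZZ^{2n}$ congruent to $\sm{-I}00I$ modulo $4m$. The projections $\frac12(I\pm\sigma)$ are then integral, so the lattice has a symplectic basis of eigenvectors. These are the columns of the required matrix (Proposition \ref{prop-main}). Assertion (a) follows on passing to the quotient (Theorem \ref{thm-real}). Assertion (b) needs no normal form, because a level structure admits at most one compatible real structure (Theorem \ref{thm-moduli}). The only fact about abelian varieties that we use is Riemann's description of period matrices. Assertion (c) concerns the complex variety $X$, and here, as in \cite{GT}, it is deduced from theorems of Baily--Borel and Shimura (\S\ref{sec-rational}). We end by counting the components. The further results of \cite{GT} on real boundary points are not considered.

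The tools are old. Over $\RR$, the use of the two Lagrangian eigenspaces of an anti-symplectic involution is standard, and is written out by Albers and Frauenfelder \cite{AF}. Lemma \ref{lem-free}, and the splitting of an integral involution that is trivial modulo $2$, go back to Minkowski \cite{Mi}. Such involutions form the easiest case of Comessatti's classification (see also \cite{GH}), and our point is that no other case is needed. The indexing of fixed components by nonabelian cohomology is the method of Rohlfs \cite{Ro}, and the proof of (b) is the familiar descent argument for objects without automorphisms. The notation, the group $\Gamma_{2m}(2)$ and the formula for the real structure are taken from \cite{GT}.

\section{The symplectic group}

\subsection{}
Let $Q_0$ be the symplectic form on $\RR^{2n}$ with matrix $\sm0I{-I}0$. A matrix $g=\sm ABCD$ preserves $Q_0$ exactly when
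\begin{equation}\label{eqn-sp}
\tr AD-\tr CB=I,\qquad \tr AC\text{ and }\tr BD\text{ are symmetric}.
\end{equation}
These matrices form $\Sp(2n,\RR)$. This group acts by $gZ=(AZ+B)(CZ+D)^{-1}$ on the space $\hn$ of complex symmetric matrices with imaginary part in $C_n$. The action is transitive with compact stabilizers, so discrete subgroups act properly discontinuously. We identify $A\in\GL(n,\RR)$ with $\sm A00{\tr A^{-1}}$, which sends $iY$ to $iAY\tr A$.

The matrix $I_-=\sm{-I}00I$ changes the sign of $Q_0$. Put
\[ \tilde g=I_-gI_-=\sm A{-B}{-C}D,\qquad \widetilde Z=-\overline Z .\]
Then $\widetilde{gZ}=\tilde g\widetilde Z$. The fixed sets of these two involutions are $\GL(n,\RR)$ and $iC_n$.

\subsection{Arithmetic subgroups}
For any $k$, let $\Gamma(k)\subset\Sp(2n,\ZZ)$ and $\Gamma_\ell(k)\subset\GL(n,\ZZ)$ be the kernels of reduction modulo $k$. Throughout, $N=4m$. Set
\[ \Gamma_{2m}(2)=\{g\in\Gamma(2)\mid \tilde g\equiv g \pmod N\}.\]
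In terms of blocks, the conditions are $A\equiv D\equiv I\pmod 2$ and $B\equiv C\equiv0\pmod{2m}$. This group contains $\Gamma(N)$ as a normal subgroup of finite index, and its elements with $\tilde g=g$ form $\Gamma_\ell(2)$.

\begin{lem}\label{lem-free}
The action of $\Gamma(N)$ on $\hn$ is free.
\end{lem}

\subsection{Proof}
If $\gamma\in\Gamma(N)$ has a fixed point, it lies in a compact group, so it is orthogonal for some Euclidean norm on $\RR^{2n}$. The integral matrix $(\gamma-I)/N$ then has operator norm at most $2/N<1$. Its powers tend to zero and so are eventually zero. Hence $\gamma$ is both unipotent and orthogonal, and $\gamma=I$. \qed

\section{Galois cohomology of $\Gamma(4m)$}

\subsection{}
An element $\gamma\in\Gamma(N)$ is a \emph{cocycle} if $\tilde\gamma\gamma=I$. The set $H^1(\CC/\RR,\Gamma(N))$ consists of the cocycles modulo the relation $\gamma\sim\tilde h\gamma h^{-1}$, for $h\in\Gamma(N)$.

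\begin{prop}\label{prop-main}
The mapping $g\mapsto\tilde gg^{-1}$ is a bijection from $\Gamma_{2m}(2)/\Gamma_\ell(2)$ to the set of cocycles in $\Gamma(N)$. It induces a bijection of finite sets
\begin{equation}\label{eqn-H1}
\Gamma(N)\backslash\Gamma_{2m}(2)/\Gamma_\ell(2)\cong H^1(\CC/\RR,\Gamma(N)).
\end{equation}
\end{prop}

\subsection{Proof}
For $g\in\Gamma_{2m}(2)$ the element $\tilde gg^{-1}$ lies in $\Gamma(N)$ and is a cocycle. Two elements $g_1,g_2$ give the same cocycle iff $g_1^{-1}g_2$ is fixed by the involution, that is, lies in $\Gamma_\ell(2)$. Replacing $g$ by $hg$ replaces the cocycle $\gamma$ by $\tilde h\gamma h^{-1}$. It remains to prove that every cocycle $\gamma$ occurs.

Put $\sigma=I_-\gamma$. Then $\sigma^2=\tilde\gamma\gamma=I$, and $\sigma$ changes the sign of $Q_0$. Since $\sigma\equiv I_-\pmod{4m}$, the projections onto its eigenspaces are integral, and
\begin{equation}\label{eqn-proj}
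\tfrac12(I-\sigma)\equiv\sm I000,\qquad \tfrac12(I+\sigma)\equiv\sm000I \pmod{2m}.
\end{equation}
Thus $\ZZ^{2n}=L_-\oplus L_+$, where $\sigma=\pm1$ on $L_\pm$. If $x,y$ lie in the same summand then $Q_0(x,y)=Q_0(\sigma x,\sigma y)=-Q_0(x,y)$, so both summands are isotropic. As $Q_0$ is unimodular, it identifies $L_+$ with $\operatorname{Hom}(L_-,\ZZ)$. In particular both have rank $n$.

Choose a basis $u_1,\dots,u_n$ of $L_-$, and let $v_1,\dots,v_n$ be the basis of $L_+$ with $Q_0(u_i,v_j)=\delta_{ij}$. The matrix $g=\sm ABCD$ with columns $u_1,\dots,u_n,v_1,\dots,v_n$ lies in $\Sp(2n,\ZZ)$. It satisfies $\sigma g=gI_-$, which is the equation $\gamma=\tilde gg^{-1}$.

The first projection in (\ref{eqn-proj}) fixes the $u_i$ and the second fixes the $v_j$, so $C\equiv B\equiv0\pmod{2m}$. By (\ref{eqn-sp}), $\tr AD\equiv I\pmod 2$. Hence $A$ can be reduced to $I$ modulo $2$ by interchanging columns and adding one column to another. Applied to the $u_i$, these operations are changes of basis of $L_-$, so we may suppose that the basis was chosen with $A\equiv I\pmod2$. Then $D\equiv I\pmod 2$ as well, and $g\in\Gamma_{2m}(2)$. \qed

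\section{Real points of $\Gamma(4m)\backslash\hn$}

\subsection{}\label{subsec-S}
For $\gamma\in\Gamma(N)$ let $\hn^\gamma=\{Z\in\hn\mid\gamma Z=\widetilde Z\}$. The inverse image of $X_\RR$ in $\hn$ is the union $S$ of these sets, so $X_\RR=\Gamma(N)\backslash S$. By Lemma \ref{lem-free}, \emph{a point $Z\in S$ lies in $\hn^\gamma$ for exactly one $\gamma$, and this $\gamma$ is a cocycle}, since $\tilde\gamma\gamma Z=\tilde\gamma\widetilde Z=\widetilde{\gamma Z}=Z$.

\begin{thm}\label{thm-real}
The space $X_\RR$ is the topological disjoint union
\[ X_\RR=\coprod_g\ g\Gamma_\ell(N)g^{-1}\backslash\, g\cdot iC_n \]
of finitely many copies of $\Gamma_\ell(N)\backslash C_n$. Here $g$ runs through representatives of the double cosets \textup{(\ref{eqn-H1})}, and the cohomology class attached to the $g$-th copy is that of $\tilde gg^{-1}$.
\end{thm}

\subsection{Proof}
If $\gamma=\tilde gg^{-1}$, the equation $\gamma Z=\widetilde Z$ says that $g^{-1}Z$ is fixed by the involution. So $\hn^\gamma=g\cdot iC_n$. By \S\ref{subsec-S} and Proposition \ref{prop-main},
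\[ S=\coprod_{g\in\Gamma_{2m}(2)/\Gamma_\ell(2)} g\cdot iC_n .\]
These pieces are closed. A compact set $K$ meets only finitely many of them, since it meets $\hn^\gamma$ only if $\gamma K$ meets $\widetilde K$. Hence they are also open in $S$. The group $\Gamma(N)$ permutes the pieces by left translation, and its orbits are the double cosets (\ref{eqn-H1}). Since $\Gamma(N)$ is normal, the stabilizer of $g\cdot iC_n$ is
\[ \Gamma(N)\cap g\Gamma_\ell(2)g^{-1}=g\bigl(\Gamma(N)\cap\Gamma_\ell(2)\bigr)g^{-1}=g\Gamma_\ell(N)g^{-1}.\]
Dividing by $\Gamma(N)$ gives the decomposition, and $Y\mapsto g\cdot iY$ identifies $\Gamma_\ell(N)\backslash C_n$ with the $g$-th term. \qed

\section{The moduli interpretation}

\subsection{}
A \emph{principally polarized abelian variety} is a torus $\CC^n/L$, with a positive definite Hermitian form $H$ on $\CC^n$, that admits a \emph{frame}. By a frame we mean a real linear isomorphism $F:\RR^{2n}\to\CC^n$ carrying $\ZZ^{2n}$ to $L$ and $Q_0$ to $Q=\operatorname{Im}H$; in other words, a symplectic basis of $L$. Note that $Q$ determines $H$, by $H(u,v)=Q(iu,v)+iQ(u,v)$. A \emph{level $N$ structure} is a class $F\cdot\Gamma(N)$ of frames. Equivalently, it is the basis of the $N$-torsion obtained by dividing a symplectic basis by $N$. An isomorphism is a complex linear isomorphism which matches the lattices, the Hermitian forms and the level structures.

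\begin{defn}
A \emph{real principally polarized abelian variety with level $N$ structure} is an object as above together with a \emph{compatible real structure}, that is, an anti-linear involution $\kappa$ of $\CC^n$ such that
\begin{equation}\label{eqn-kappa}
\kappa(L)=L,\qquad Q(\kappa u,\kappa v)=-Q(u,v),\qquad F^{-1}\kappa F\equiv I_-\pmod N.
\end{equation}
Isomorphisms of real objects must in addition intertwine the real structures.
\end{defn}

\subsection{Period matrices}
For $Z\in\hn$ define $F_Z(x,y)=Zx+y$, where $x,y\in\RR^n$. Riemann's bilinear relations (see \cite[\S8.1]{BL}) say that $F_Z$ is a frame for the lattice $L_Z=F_Z(\ZZ^{2n})$ and the form $H_Z(u,v)=\tr u(\operatorname{Im}Z)^{-1}\bar v$, and that every framed principally polarized abelian variety is isomorphic to one of these. Write $\mathcal B_Z$ for $(\CC^n/L_Z,H_Z)$ with the level structure $F_Z\cdot\Gamma(N)$.

\begin{lem}\label{lem-linear}
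Let $Z,W\in\hn$ and $\gamma=\sm ABCD\in\Sp(2n,\RR)$. The mapping $F_Z\tr\gamma\,F_W^{-1}$ is complex linear iff $W=\gamma Z$, and it is then equal to $\tr(CZ+D)$.
\end{lem}

\subsection{Proof}
Since $Z$ and $\gamma Z$ are symmetric,
\[ F_Z\tr\gamma\,(x,y)=\tr(AZ+B)x+\tr(CZ+D)y=\tr(CZ+D)F_{\gamma Z}(x,y).\]
So the mapping is $\tr(CZ+D)F_{\gamma Z}F_W^{-1}$. Now $F_{\gamma Z}F_W^{-1}$ fixes $\RR^n$ pointwise. It is therefore complex linear iff it is the identity, that is, iff $W=\gamma Z$. \qed

\begin{thm}\label{thm-moduli}
The object $\mathcal B_Z$ has a compatible real structure iff $Z\in S$. This structure is unique, and is given by $\kappa_Z(u)=\tr(CZ+D)\bar u$, where $\gamma=\sm ABCD\in\Gamma(N)$ satisfies $\gamma Z=\widetilde Z$. The rule $Z\mapsto(\mathcal B_Z,\kappa_Z)$ induces a bijection from $X_\RR$ to the set of isomorphism classes of real principally polarized abelian varieties with level $N$ structure.
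\end{thm}

\subsection{Proof}
The group $\Gamma(N)$ is stable under transposition. So the isomorphisms $\mathcal B_W\to\mathcal B_Z$ are the complex linear mappings of the form $F_Z\tr\gamma\,F_W^{-1}$ with $\gamma\in\Gamma(N)$. By Lemma \ref{lem-linear}, $Z\mapsto\mathcal B_Z$ identifies $X$ with the set of isomorphism classes of complex objects.

A real linear mapping $\kappa$ satisfies (\ref{eqn-kappa}) for $\mathcal B_Z$ iff $F_Z^{-1}\kappa F_Z=\tr\gamma\,I_-$ for some $\gamma\in\Gamma(N)$. Let $c$ be complex conjugation on $\CC^n$. Then $cF_Z=F_{\widetilde Z}I_-$, so
\[ \kappa=F_Z\tr\gamma\,I_-F_Z^{-1}=\bigl(F_Z\tr\gamma\,F_{\widetilde Z}^{-1}\bigr)\,c .\]
By Lemma \ref{lem-linear}, this is anti-linear iff $\gamma Z=\widetilde Z$, and it is then given by the stated formula. By \S\ref{subsec-S}, such a $\gamma$ exists iff $Z\in S$, in which case it is unique and is a cocycle. Thus $(\tr\gamma\,I_-)^2=\tr(\tilde\gamma\gamma)=I$, and $\kappa$ is automatically an involution. This proves the first two statements.

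An isomorphism of complex objects transports a compatible real structure to a compatible real structure. By uniqueness, any such isomorphism between two real objects intertwines their real structures. Forgetting $\kappa$ is therefore an injection from the set of real isomorphism classes into $X$, and its image is $\Gamma(N)\backslash S=X_\RR$. \qed

\section{The rational structure}\label{sec-rational}

\subsection{}
Let $M_k(N)$ be the space of Siegel modular forms of weight $k$ for $\Gamma(N)$, with Fourier expansions $f(Z)=\sum_Ta(T)e^{2\pi i\operatorname{tr}(TZ)/N}$. We quote two results, valid at every level, which have not been used above.
\begin{enumerate}
\item (Baily--Borel \cite{BB}.) For sufficiently divisible $k>0$, a basis of $M_k(N)$ embeds the Satake compactification $V$ of $X$ as a projective variety. The boundary $V-X$ is the common zero locus of the cusp forms of weight $k$ and level one, that is, of the $f\in M_k(1)$ with $a(T)=0$ whenever $\det T=0$.
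\item (Shimura \cite{Sh}.) The space $M_k(N)$ has a basis of forms with rational Fourier coefficients.
\end{enumerate}

\begin{thm}
The varieties $X\subset V$ have models over $\QQ$, respectively quasi-projective and projective, for which complex conjugation is induced by $Z\mapsto\widetilde Z$. In particular $X(\RR)=X_\RR$.
\end{thm}

\subsection{Proof}
Embed $V$ by a basis $f_0,\dots,f_r$ as in (2). The linear relations among series with rational coefficients are spanned by rational relations. Hence the homogeneous ideal of $V$ has rational generators, and the level one cusp forms are spanned by rational combinations of the $f_j$. So $V$ and $V-X$ are defined over $\QQ$. The Fourier expansions give $f_j(-\overline Z)=\overline{f_j(Z)}$. \qed

\section{The number of components}

The proof of the main theorem is now complete. We add an evaluation of the index set, in which $\varphi$ denotes Euler's function.

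\begin{cor}
The space $X_\RR$ has $2^{n(n+1)-1}\varphi(N)$ connected components.
\end{cor}

\subsection{Proof}
By Theorem \ref{thm-real}, the number is the index of the image of $\Gamma_\ell(2)$ in $\Gamma_{2m}(2)/\Gamma(N)$. We use the standard fact that reduction modulo $N$ is surjective for $\Sp(2n)$ and $\mathbf{SL}(n)$. Thus $\Gamma_{2m}(2)/\Gamma(N)$ consists of the symplectic matrices over $\ZZ/N$ with $A\equiv D\equiv I\pmod2$ and $2B=2C=0$. For such blocks $\tr CB=0$, $\tr AC=C$ and $\tr BD=\tr B$, so (\ref{eqn-sp}) says that $D=\tr A^{-1}$ and that $B,C$ are symmetric. There are $2^{n(n+1)}$ choices of $(B,C)$. The image of $\Gamma_\ell(2)$ is given by $B=C=0$ and $\det A=\pm1$. Since $\det A$ can be any unit of $\ZZ/N$, the index is $2^{n(n+1)}\cdot\varphi(N)/2$. \qed

\end{document}
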